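\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SB}{{\mathcal B}}
\newcommand{\SM}{{\mathcal M}}
\newcommand{\SR}{{\mathcal R}}
\newcommand{\diff}{\operatorname{Diff}}

\title[Bernoulli measures on generic homoclinic classes]{Bernoulli measures on generic mixing homoclinic classes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Arbieto, Catalan and Santiago: on an isolated topologically mixing homoclinic class of a $C^1$-generic diffeomorphism, every invariant measure is a limit of Bernoulli measures. A Markov chain with two loops replaces the large periods property and Bowen's theory of mixing basic sets. One surgery on a heteroclinic cycle, together with the closing and connecting lemmas, replaces the three theorems on generic homoclinic classes used in the original proof.
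\end{abstract}

\maketitle

\section{Introduction}

By Smale's spectral decomposition, the recurrence of an Axiom A diffeomorphism takes place in finitely many isolated homoclinic classes. Their invariant measures were described by Sigmund. Periodic measures are always dense among them \cite{S1}, and so are Bernoulli measures when the class is topologically mixing \cite{S2}.

Both statements survive when hyperbolicity is traded for $C^1$-genericity. For periodic measures this is due to Abdenur, Bonatti and Crovisier \cite{ABC}; see also \cite{GK}. For Bernoulli measures it is the following theorem, the first main result of Arbieto, Catalan and Santiago \cite{ACS}. (Their results on robustly transitive diffeomorphisms are independent of it and are not considered here.)

\begin{mainthm}\label{main}
There is a residual set $\SR\subset\diff^1(M)$ with the following property. If $f\in\SR$ and $\Lambda$ is an isolated topologically mixing homoclinic class of $f$, then the Bernoulli measures are dense in the space of invariant measures supported on $\Lambda$, and the weakly mixing measures form a residual subset of this space.
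\end{mainthm}

The proof in \cite{ACS} starts from three theorems of generic dynamics: the density of periodic measures \cite{ABC}, the fact that homoclinic classes are equal or disjoint \cite{CMP}, and the decomposition into mixing pieces of Abdenur and Crovisier \cite{AC}, which depends on the connecting lemma for pseudo-orbits \cite{BC}. It then shows that a certain horseshoe is mixing by building periodic orbits of all large periods, and applies Bowen's theorem \cite{B1}, which depends on Markov partitions.

None of this is needed below. Apart from textbook facts, we quote only three perturbation lemmas and the Friedman--Ornstein theorem, all of which also underlie the original proof. The work is done by two elementary constructions.
\begin{enumerate}
\item A periodic orbit and a homoclinic orbit which shifts the phase by one give two loops of coprime lengths. Choosing between them with a very biased coin yields a Bernoulli measure close to the periodic measure (Lemma \ref{l.loops}).
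\item A cycle between two periodic orbits, of any indices, can be closed by two bump functions into either a periodic orbit or a homoclinic orbit (Lemma \ref{l.cycle}). The first choice gives the density of periodic measures. The second gives the homoclinic orbit required in (1).
\end{enumerate}
If one grants the three generic theorems, as \cite{ACS} does, then only construction (1) is needed.

Several ideas come from earlier work. The passage through periodic measures and Markov chains is Sigmund's \cite{S2}, the use of a phase-shifting homoclinic orbit for this problem is from \cite{ACS}, and coding by pseudo-orbits is as in Bowen \cite{B2}. Lemma \ref{l.cycle}(a) is a weak form of the barycenter property of \cite{ABC}, and Lemma \ref{l.cycle}(b) is a variant of the proposition in \cite[\S2.4]{AC}. We use them for the same purposes as those papers do. The simplification consists in obtaining both from a single surgery, and in writing down the Bernoulli measures directly.

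Section 2 fixes the terminology and Section 3 lists the tools. The two constructions occupy Section 4, and Theorem \ref{main} is proved in Section 5.

\section{Definitions}

Throughout, $M$ is a closed Riemannian manifold, and diffeomorphisms converge in the $C^1$ topology.

\subsection{Topological dynamics}
A compact $f$-invariant set $\Lambda$ is \emph{isolated} if $\Lambda=\bigcap_{n\in\Z}f^n(U)$ for some open set $U$. Any smaller neighborhood of $\Lambda$ then has the same property. The set is \emph{topologically mixing} if any two non-empty relatively open sets $V,V'\subset\Lambda$ satisfy $f^n(V)\cap V'\neq\emptyset$ for all large $n$. The orbit of $x$ is written $O(x)$.

\subsection{Periodic points and connections}
For a hyperbolic periodic point $p$, we write $W^s(p)$ and $W^u(p)$ for the invariant manifolds of the point (not of its orbit), $I(p)=\dim W^s(p)$ for its index, and $p(g)$ for its continuation. Its \emph{homoclinic class} is the closure of the set of transverse intersections of $W^s(O(p))$ with $W^u(O(p))$. Periodic points are dense in the class.

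Let $p,q$ be hyperbolic periodic points and let $U$ be open. A \emph{connection from $p$ to $q$ in $U$} is a point $x\in W^u(p)\cap W^s(q)$ such that $\overline{O(x)}\subset U$. In this case $f^j(x)$ is a connection from $f^j(p)$ to $f^j(q)$. The connection is \emph{transverse} if $T_xW^u(p)+T_xW^s(q)=T_xM$. Transverse connections in $U$ persist under perturbation.

\subsection{Invariant measures}
Let $\SM_f(\Lambda)$ be the compact convex set of invariant probabilities on $\Lambda$, with the weak$^*$ topology. The uniform measure on a periodic orbit $P$ is written $\mu_P$. A measure is \emph{Bernoulli} if the system it defines is isomorphic to the shift on $\{1,\dots,n\}^{\Z}$ with a product measure $(a_1,\dots,a_n)^{\Z}$.\footnote{As usual, the weights are arbitrary. The definition displayed in \cite{ACS} has equal weights, but the proof there uses the usual notion. With equal weights the statement would fail even for Anosov diffeomorphisms, where all measures near a periodic one have entropy less than $\log 2$.}

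\section{Tools}

\subsection{Classical tools}

\begin{theorem}[Shadowing lemma, {\cite[\S18.1]{KH}}]\label{t.shadow}
Every compact hyperbolic set of $f$ has a neighborhood with the following property. For each small $\eps>0$ there is $\delta>0$ such that, for each finite or bi-infinite $\delta$-pseudo-orbit $(\omega_j)$ in that neighborhood, some $z\in M$ satisfies $d(f^j(z),\omega_j)\leq\eps$ for all $j$. In the bi-infinite case $z$ is unique and depends continuously on $(\omega_j)$.
\end{theorem}

\begin{theorem}[Friedman and Ornstein \cite{FO}]\label{t.fo}
A stationary, irreducible and aperiodic Markov chain with finitely many states is isomorphic to a Bernoulli shift.
\end{theorem}

\subsection{Perturbation lemmas}
In this subsection $f$ is any diffeomorphism, $\Lambda$ is any compact invariant set, and $U$ is an open neighborhood of $\Lambda$.

\begin{theorem}[Ergodic closing lemma, \cite{M}; see {\cite[\S4]{ABC}}]\label{t.mane}
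If $\mu\in\SM_f(\Lambda)$ is ergodic, there are $g_k\to f$ with periodic orbits $R_k\subset U$ such that $\mu_{R_k}\to\mu$.
\end{theorem}

The next statement is the non-periodic case of the closing lemma of \cite[\S3]{AC}, localized as in \S3.3 of that paper.

\begin{theorem}[Closing lemma with time control]\label{t.time}
Let $\ell\geq2$ and let $z\in\Lambda$ be non-periodic. Suppose that for each neighborhood $V$ of $z$ there is $n\geq1$, not divisible by $\ell$, with $f^n(V\cap\Lambda)\cap V\neq\emptyset$. Then there are $g_k\to f$, each having a periodic orbit in $U$ whose period is not divisible by $\ell$.
\end{theorem}

\begin{theorem}[Connecting lemma, \cite{H}; see {\cite[Theorem 5]{C}}]\label{t.hayashi}
Given $\eta>0$, there is $N\geq 1$ such that each non-periodic point has arbitrarily small neighborhoods $V\subset\hat V$ with the following property. Let $g$ be a diffeomorphism equal to $f$ on the tube $T=\bigcup_{j=0}^Nf^j(\hat V)$. Let $u,v\notin T$, and suppose that a forward $g$-orbit segment from $u$ and a backward $g$-orbit segment from $v$ both end in $V$. Then some diffeomorphism, equal to $g$ off $T$ and $\eta$-close to $f$ in the $C^1$ sense on $T$, has an orbit segment from $u$ to $v$ contained in the union of $T$ and the two given segments.
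\end{theorem}

We use it only through a standard consequence.

\begin{corollary}\label{c.connect}
Suppose that $\Lambda=\omega(z)$ for some $z\in\Lambda$, and let $P\neq Q$ be hyperbolic periodic orbits in $\Lambda$. Arbitrarily close to $f$ there is a diffeomorphism, equal to $f$ near $P\cup Q$, with a connection in $U$ from a point of $P$ to a point of $Q$.
\end{corollary}

\begin{proof}
The orbit of $z$ makes arbitrarily long stays in a fixed small neighborhood of $P$, and always leaves it. The exit points accumulate on some $a\in\Lambda\cap W^u(P)\setminus P$. Likewise, entry points near $Q$ give $b\in\Lambda\cap W^s(Q)\setminus Q$. If $O(a)=O(b)$, no perturbation is needed. Otherwise, take tubes $T_a,T_b\subset U$ at $a$ and $b$ whose closures are disjoint from each other and from the compact set
$$P\cup Q\cup\{f^{-j}(a),\,f^{N+j}(b):j\geq1\}.$$
The orbit of $z$ visits $V_a$ and later a point $w\in V_b$. Apply Theorem \ref{t.hayashi} in $T_a$ to join $f^{-1}(a)$ to $w$, and then in $T_b$ to join $f^{-1}(a)$ to $f^{N+1}(b)$. The past of $f^{-1}(a)$ and the future of $f^{N+1}(b)$ are unchanged.
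\end{proof}

\subsection{The residual set}
Fix a countable base $\SB$ of open sets of $M$, closed under finite unions. Genericity enters only through the following Baire argument.

\begin{lemma}\label{l.generic}
There is a residual set $\SR\subset\diff^1(M)$, whose elements have only hyperbolic periodic points, such that the following holds whenever $f\in\SR$, $U\in\SB$ and $g_k\to f$.
\begin{itemize}
\item[(i)] If $g_k$ has a periodic orbit $R_k\subset U$ and $\mu_{R_k}\to\mu$, then $\mu$ is a limit of measures of periodic orbits of $f$ contained in $U$.
\item[(ii)] If each $g_k$ has a periodic orbit in $U$ whose period is not divisible by a given $\ell$, then so does $f$.
\item[(iii)] Let $p,q$ be periodic points of $f$ with $I(p)\leq I(q)$. If each $g_k$ has a connection from $p(g_k)$ to $q(g_k)$ in $U$, then $f$ has a transverse connection from $p$ to $q$ in $U$.
\end{itemize}
\end{lemma}

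\begin{proof}
Let $U,V,V'\in\SB$, let $\ell,n\geq1$, and let $W$ belong to a countable base of the space of probabilities on $M$. Each of the following conditions on $g$ is open:
\begin{itemize}
\item some hyperbolic periodic orbit $R\subset U$ has $\mu_R\in W$;
\item some hyperbolic periodic orbit in $U$ has period not divisible by $\ell$;
\item there is a transverse connection in $U$ from a hyperbolic fixed point of $g^n$ in $V$ to one in $V'$.
\end{itemize}
The boundary of an open set is closed and nowhere dense. So the Kupka--Smale diffeomorphisms which lie on the boundary of none of these countably many open sets form a residual set $\SR$. If $f\in\SR$ is in the closure of one of the sets, it belongs to that set.

An arbitrarily small change of the derivative, keeping the orbit fixed, makes a periodic orbit hyperbolic. It also makes a connection transverse when $I(p)\leq I(q)$. Modifying the $g_k$ in this way gives (i)--(iii). For (iii), take a common period $n$ of $p$ and $q$, and neighborhoods $V\ni p$ and $V'\ni q$ containing no other fixed point of $f^n$.
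\end{proof}

\section{Two Constructions by Shadowing}

No genericity is assumed in this section, and $U$ is any open set.

\begin{lemma}[Two loops]\label{l.loops}
Let $p$ be a hyperbolic periodic point of $f$, with orbit $P$ and period $\tau\geq2$. If there is a transverse connection $x$ from $p$ to $f(p)$ in $U$, then $\mu_P$ is a limit of Bernoulli measures supported in $U$.
\end{lemma}

\begin{proof}
Being the closure of a transverse homoclinic orbit, $K=P\cup O(x)$ is a hyperbolic set, and $x$ is an isolated point of $K$. Take a small $\eps$ such that $d(x,K\setminus\{x\})>2\eps$ and the closed $\eps$-neighborhood of $K$ lies in $U$. Let $\delta$ be given by Theorem \ref{t.shadow}. For a multiple $n$ of $\tau$, consider the words
$$A=\big(p,f(p),\dots,f^{\tau-1}(p)\big),\qquad B=\big(p,f^{1-n}(x),\dots,x,\dots,f^{n-2}(x)\big).$$
As $n\to\infty$ we have $f^{1-n}(x)\to f(p)$ and $f^{n-1}(x)\to p$. So we can fix $n$ such that all bi-infinite concatenations of $A$ and $B$ are $\delta$-pseudo-orbits. They form a subshift $\Sigma$. Shadowing gives a continuous map $\pi:\Sigma\to U$ which carries the shift to $f$.

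The map $\pi$ is injective. Indeed, $\omega_j=x$ exactly when $d(f^j(\pi(\omega)),x)\leq\eps$, so $\pi(\omega)$ determines where $B$ occurs in $\omega$. If $B$ occurs at all, this determines $\omega$. If not, $\omega$ is the true orbit of $\pi(\omega)\in P$.

The words $A$ and $B$ share only the letter $p$. For $0<t<1$, consider the Markov chain on their letters which, on each visit to $p$, runs through $B$ with probability $t$ and through $A$ with probability $1-t$. It is irreducible, and it is aperiodic because the lengths $\tau$ and $2n-1$ are coprime. By Theorem \ref{t.fo}, its stationary law $\nu_t$ on $\Sigma$ is Bernoulli. Hence so is $\pi_*\nu_t$.

Finally, $\nu_t\{\omega_0=x\}=t\,\nu_t\{\omega_0=p\}\leq t$. Thus every limit of $\nu_t$ as $t\to0$ is an invariant measure carried by the periodic orbit $\cdots AAA\cdots$. Therefore $\pi_*\nu_t\to\mu_P$.
\end{proof}

The next lemma requires no transversality and no condition on the indices.

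\begin{lemma}[Closing a cycle]\label{l.cycle}
Let $p,q$ be hyperbolic periodic points of $g$ with distinct orbits $P,Q$, and let $c\in\Z$. Suppose that $g$ has a connection $x$ from $p$ to $q$ and a connection $y$ from $q$ to $g^c(p)$, both in $U$. Then:
\begin{itemize}
\item[(a)] there are $h_n\to g$ with periodic orbits $R_n\subset U$ such that $\mu_{R_n}\to\frac12(\mu_P+\mu_Q)$;
\item[(b)] there are $h_n\to g$, equal to $g$ near $P$, with a connection from $p$ to $g^c(p)$ in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n\to\infty$ through common multiples of the two periods, and consider the sequences
\begin{gather*}
x,\,g(x),\dots,g^{n-1}(x),\ g^{-n}(y),\dots,g^{-1}(y),\,y;\\
y,\,g(y),\dots,g^{n-c-1}(y),\ g^{-n}(x),\dots,g^{-1}(x),\,x.
\end{gather*}
Each has a single jump. The jumps tend to zero, since $g^n(x),g^{-n}(y)\to q$ and $g^{n-c}(y),g^{-n}(x)\to p$. Except for a bounded number of terms at the ends, the first sequence lies in the shadowing neighborhood of $Q$, and the second in that of $P$. By Theorem \ref{t.shadow} and the continuity of $g^{\pm1}$, they are shadowed, with error tending to zero, by true orbit segments
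$$x_n,\dots,g^{2n}(x_n)=y_n\qquad\text{and}\qquad y_n',\dots,g^{2n-c}(y'_n)=x_n'.$$

The points $x$ and $y$ are isolated in the compact set $K=P\cup Q\cup O(x)\cup O(y)\subset U$. Fix disjoint closed balls around them which meet $K$ only at their centers, and let $D$ be their union. In our two sequences $x$ and $y$ occur only as endpoints. So, for large $n$, the two true segments lie in $U$ and meet $D$ only at their endpoints.

We set $h_n=\varphi_n\circ g$, where $\varphi_n$ is supported in $D$ and is given in each ball, in a chart, by a translation cut off with a fixed bump function. Since $x_n,x'_n\to x$ and $y_n,y'_n\to y$, both choices below give $\varphi_n\to\mathrm{id}$ in the $C^1$ topology.

(a) Choose $\varphi_n(y_n)=y'_n$ and $\varphi_n(x'_n)=x_n$. The two segments close up into a periodic orbit $R_n\subset U$. With error tending to zero, it follows four strings of length $n+O(1)$. Two of them are asymptotic to $Q$ (the future of $x$ and the past of $y$), and the other two to $P$. Hence $\mu_{R_n}\to\frac12(\mu_P+\mu_Q)$.

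(b) Choose $\varphi_n(x)=x_n$ and $\varphi_n(y_n)=y$. Then
$$\dots,g^{-2}(x),\,g^{-1}(x),\ x_n,\dots,g^{2n-1}(x_n),\ y,\,g(y),\dots$$
is an orbit of $h_n$, with closure in $U$. Since $h_n^{2n}(x_n)=y$ and $2n$ is a multiple of the period of $p$, the point $x_n$ is a connection from $p$ to $g^c(p)$.
\end{proof}

\section{Mixing Homoclinic Classes: Proof of Theorem \ref{main}}

Let $\SR$ be given by Lemma \ref{l.generic}, let $f\in\SR$, and let $\Lambda$ be an isolated topologically mixing homoclinic class. Choose $U\in\SB$ with $\Lambda=\bigcap_{n\in\Z} f^n(U)$, so that every $f$-invariant subset of $U$ lies in $\Lambda$. We may assume that $\Lambda$ is not a single point, since otherwise its only measure is the Bernoulli measure on one symbol. By mixing, $\Lambda=\omega(z)$ for some $z\in\Lambda$, and $z$ is not periodic.

\medskip
\noindent\emph{Step 1: for any periodic orbits $P\neq Q$ in $\Lambda$ and any $p\in P$, there are $g_k\to f$, equal to $f$ near $P\cup Q$, which satisfy the hypothesis of Lemma \ref{l.cycle} with $q\in Q$ and $c$ independent of $k$.}

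It suffices to obtain connections between the two orbits in both directions. Indeed, we can then replace them by iterates and pass to a subsequence, as $P$ and $Q$ are finite. By symmetry, suppose that the index of $P$ is at most that of $Q$. By Corollary \ref{c.connect} and Lemma \ref{l.generic}(iii), $f$ itself has a transverse connection in $U$ from a point of $P$ to a point of $Q$. It persists when we apply Corollary \ref{c.connect} again to connect $Q$ to $P$.

\medskip
\noindent\emph{Step 2: periodic measures are dense in $\SM_f(\Lambda)$.}

Their closure contains the ergodic measures, by Theorem \ref{t.mane} and Lemma \ref{l.generic}(i). It contains the midpoint of any two periodic measures, by Step 1, Lemma \ref{l.cycle}(a) and Lemma \ref{l.generic}(i). Being closed, it is therefore convex. By ergodic decomposition, it equals $\SM_f(\Lambda)$.

\medskip
\noindent\emph{Step 3: for every periodic point $p\in\Lambda$ there is a transverse connection from $p$ to $f(p)$ in $U$.}

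Let $\tau$ be the period of $p$, and set
$$G=\{j\in\Z:\ f\text{ has a transverse connection from $p$ to $f^j(p)$ in }U\}.$$
The connection $x=p$ shows that $\tau\Z\subset G$. If $i,j\in G$, there are transverse connections in $U$ from $p$ to $f^i(p)$ and from $f^i(p)$ to $f^{i+j}(p)$. The inclination lemma gives one from $p$ to $f^{i+j}(p)$ whose orbit stays arbitrarily near these two orbits, so $i+j\in G$. As $-j=(\tau-1)j-\tau j$, the set $G$ is a group. Write $G=\ell\Z$ with $\ell\geq1$.

We claim that $\ell$ divides the period $\sigma$ of every periodic orbit $Q\subset\Lambda$. This is clear if $Q=O(p)$. Otherwise, take $g_k$, $q$ and $c$ from Step 1. If $y$ is a connection of $g_k$ from $q$ to $f^c(p)$, then $g_k^{\sigma}(y)$ is one from $q$ to $f^{c+\sigma}(p)$. Apply Lemma \ref{l.cycle}(b) to each of them, and then Lemma \ref{l.generic}(iii). This gives $c\in G$ and $c+\sigma\in G$, and the claim follows.

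Suppose that $\ell\geq2$. Since $\Lambda$ is mixing, Theorem \ref{t.time} applies at $z$. By Lemma \ref{l.generic}(ii), $f$ has a periodic orbit in $U$, hence in $\Lambda$, whose period is not divisible by $\ell$. This contradicts the claim. So $\ell=1$, that is, $1\in G$.

\medskip
\noindent\emph{Step 4: conclusion.}

The homoclinic class $\Lambda$ is infinite, so it contains more than one periodic orbit. Hence the convex set $\SM_f(\Lambda)$ has no isolated point, and Step 2 remains true after discarding the finitely many fixed points of $f$. By Step 3 and Lemma \ref{l.loops}, each remaining periodic measure is a limit of Bernoulli measures supported in $U$, hence in $\Lambda$. So the Bernoulli measures are dense in $\SM_f(\Lambda)$.

A measure $\mu$ is weakly mixing exactly when $\mu\times\mu$ is ergodic for $f\times f$. The ergodic measures of $f\times f$ are the extreme points of a compact metrizable convex set, so they form a $G_\delta$ set. Since $\mu\mapsto\mu\times\mu$ is continuous, the weakly mixing measures form a $G_\delta$ subset of $\SM_f(\Lambda)$. This subset contains the Bernoulli measures, so it is dense. \qed

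\begin{thebibliography}{CMP}

\bibitem[ABC]{ABC} F. Abdenur, C. Bonatti and S. Crovisier, \emph{Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms}, Israel J. Math. 183 (2011), 1--60; arXiv:0809.3309.

\bibitem[AC]{AC} F. Abdenur and S. Crovisier, \emph{Transitivity and topological mixing for $C^1$ diffeomorphisms}, in Essays in Mathematics and its Applications, Springer, 2012, 1--16; arXiv:1111.4206.

\bibitem[ACS]{ACS} A. Arbieto, T. Catalan and B. Santiago, \emph{Mixing-like properties for some generic and robust dynamics}, arXiv:1406.4909.

\bibitem[BC]{BC} C. Bonatti and S. Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004), 33--104.

\bibitem[B1]{B1} R. Bowen, \emph{Markov partitions for Axiom A diffeomorphisms}, Amer. J. Math. 92 (1970), 725--747.

\bibitem[B2]{B2} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

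\bibitem[CMP]{CMP} C. Carballo, C. Morales and M. J. Pacifico, \emph{Homoclinic classes for generic $C^1$ vector fields}, Ergodic Theory Dynam. Systems 23 (2003), 403--415.

\bibitem[C]{C} S. Crovisier, \emph{Periodic orbits and chain-transitive sets of $C^1$-diffeomorphisms}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006), 87--141.

\bibitem[FO]{FO} N. Friedman and D. Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. 5 (1970), 365--394.

\bibitem[GK]{GK} K. Gelfert and D. Kwietniak, \emph{On density of ergodic measures and generic points}, arXiv:1404.0456.

\bibitem[H]{H} S. Hayashi, \emph{Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows}, Ann. of Math. 145 (1997), 81--137.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

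\bibitem[M]{M} R. Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. 116 (1982), 503--540.

\bibitem[S1]{S1} K. Sigmund, \emph{Generic properties of invariant measures for Axiom A diffeomorphisms}, Invent. Math. 11 (1970), 99--109.

\bibitem[S2]{S2} K. Sigmund, \emph{On mixing measures for Axiom A diffeomorphisms}, Proc. Amer. Math. Soc. 36 (1972), 497--504.

\end{thebibliography}

\end{document}
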